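\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{situation}[theorem]{Situation}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\DD}{\mathbb D}
\newcommand{\W}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\et}{\mathrm{et}}
\newcommand{\proet}{\mathrm{proet}}
\newcommand{\fin}{\mathrm{fin}}
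\newcommand{\tur}{\mathrm{tur}}
\newcommand{\IP}{\mathrm{IPAlg}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\newcommand{\HOM}{\underline{\mathrm{Hom}}}

\title{A direct proof of arithmetic duality with finite coefficients\\ over higher local fields of mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $K=k_d,\dots,k_0$ be a higher local field, with $k_2$ of characteristic $0$ and $k_0$ perfect of characteristic $p$. Galet has shown that the cohomology of smooth $K$-varieties with finite coefficients consists of good ind-pro-algebraic $k_0$-groups in Serre duality, and of locally compact groups in Pontryagin duality when $k_0$ is finite. We give a short proof of these theorems which uses neither relatively perfect sites, nor duality for $p$-adic nearby cycles, nor N\'eron models. The duality comes from one computation with symbols. The structure of the cohomology groups is then reduced to Kummer theory and to an estimate for additive polynomials over $k_0(\!(t)\!)$.
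\end{abstract}

\section*{Introduction}

Tate's local duality extends to higher local fields as long as the Galois cohomology groups remain finite \cite{DW}. For $p$-torsion coefficients, finiteness is lost once the tower of residue fields contains a field $k(\!(t)\!)$ of characteristic $p$. The groups then need a topology, or an algebraic structure if $k$ is only perfect, and there are two things to prove. The first is a duality in a derived category. The second is that each cohomology group is well behaved, and in particular Hausdorff if $k$ is finite. The second does not follow from the case of constant coefficients by d\'evissage, since a connecting map could fail to have closed image.

For two-dimensional local fields of mixed characteristic and the coefficients $\ZZ/p^n(r)$, both results are due to Suzuki \cite{Suz24,SuzCFT}, who refined Kato's class field theory \cite{Kat79}. Galet \cite{Gal} extended them to all finite coefficients, to longer towers and to varieties. His proof is the only one we know in this generality. It descends one residue field at a time and rests on three theories:
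\begin{enumerate}
\item[a.] relatively perfect unipotent groups over $k(\!(t)\!)$, with their derived category and their duality \cite{Kat86,BS,SuzCFT};
\item[b.] the duality of Kato and Suzuki for $p$-adic nearby cycles, which take values in these groups \cite{KS};
\item[c.] structure and duality theorems for the cohomology of $k(\!(t)\!)$ with coefficients in these groups \cite[Sec.~4]{SuzCFT}.
\end{enumerate}
A comparison of several sites then identifies the composite functor with \'etale cohomology.

The proof below uses none of \textbf{(a.--c.)}. We pass from characteristic $0$ to $k$ in a single step, so that the relation with \'etale cohomology holds by definition and only $H^1$ and $H^2$ can be infinite. We prove the derived duality first. It shows that all the cohomology is controlled by maps between the groups $H^1$ of induced modules. By Kummer theory these come, up to finite groups, from homomorphisms of ordinary affine algebraic groups over $k(\!(t)\!)$, whose kernels and cokernels can be studied by hand.

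\subsection*{Main results}

Let $K=k_d,\dots,k_0$ be fields, where $k_0$ is perfect of characteristic $p>0$ and each $k_i$ with $i>0$ is a Henselian discrete valuation field with residue field $k_{i-1}$, complete if its characteristic is $p$. We assume that $d\geq2$ and that $k_2$ has characteristic $0$. Let $K^\tur$ be the maximal extension of $K$ which is unramified at every level. Let $j:U\to X$ be a dense open subscheme of a smooth, proper, geometrically integral $K$-scheme of dimension $e$, and put $H^q_c(U,-)=H^q(X,j_!-)$.

The symbols $D_\fin$, $D_\ell$, $D^b_\W$ and $D^b_{\W_p}$ denote the categories of bounded complexes whose cohomology sheaves are respectively finite \'etale groups, $\ell$-primary finite \'etale groups, good ind-pro-algebraic groups and good ind-pro-finite $p$-groups. The last two classes and the sites are recalled below. For $G\in D_\fin(U_\et)$ put $G^\vee=R\HOM(G,\QQ/\ZZ(d+e))$. A pairing is \emph{perfect} if both of its adjoints are isomorphisms. The following are the main results of \cite{Gal}.\footnote{In some statements of \cite{Gal} the twist defining $G^\vee$ is printed as $d$. The target of the pairing shows that $d+e$ is meant.}

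\begin{maintheorem}\label{A}
There are functors $R\Psi_{U/k_0},R\Psi_{U/k_0,c}:D(U_\et)\to D(k^{\mathrm{indrat}}_{0,\proet})$ such that:
\begin{enumerate}
\item Both map $D_p$ into $D^b_\W$, and $D_\ell$ into $D_\ell$ for primes $\ell\ne p$. On a finite \'etale group they are concentrated in degrees $[0,d+2e]$.
\item There is a canonical trace $R\Psi_{U/k_0,c}(\QQ/\ZZ(d+e))\to\QQ/\ZZ[-d-2e]$.
\item For $G\in D_\fin(U_\et)$, the cup-product followed by the trace is a perfect pairing
\[R\Psi_{U/k_0}(G)\otimes^LR\Psi_{U/k_0,c}(G^\vee)\to\QQ/\ZZ[-d-2e].\]
\item For such $G$, the \'etale stalk of $R^q\Psi_{U/k_0}(G)$ at $\overline{k_0}$ is $H^q(U_{K^\tur},G)$, and likewise with compact supports.
\end{enumerate}
\end{maintheorem}

By the sequence \eqref{dualseq} below, it follows that the component groups in degrees $q$ and $d+2e-q$ are Pontryagin dual, and that the identity components in degrees $q$ and $d+2e+1-q$ are Serre dual.

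\begin{maintheorem}\label{B}
If $k_0$ is finite, there are functors $R\Psi_{U/*},R\Psi_{U/*,c}:D(U_\et)\to D(*_\proet)$ such that:
\begin{enumerate}
\item Both map $D_p$ into $D^b_{\W_p}$, and $D_\ell$ into $D_\ell$ for primes $\ell\neq p$. On a finite \'etale group they are concentrated in degrees $[0,d+2e+1]$.
\item There is a canonical trace $R\Psi_{U/*,c}(\QQ/\ZZ(d+e))\to\QQ/\ZZ[-d-2e-1]$.
\item For $G\in D_\fin(U_\et)$, the cup-product followed by the trace is a perfect pairing
\[R\Psi_{U/*}(G)\otimes^LR\Psi_{U/*,c}(G^\vee)\to\QQ/\ZZ[-d-2e-1].\]
It makes the locally compact Hausdorff groups $R^q\Psi_{U/*}(G)$ and $R^{d+2e+1-q}\Psi_{U/*,c}(G^\vee)$ Pontryagin dual.
\item For such $G$, the groups underlying $R^q\Psi_{U/*}(G)$ and $R^q\Psi_{U/*,c}(G)$ are $H^q(U,G)$ and $H^q_c(U,G)$, compatibly with cup-products.
\end{enumerate}
\end{maintheorem}

\begin{maincorollary}\label{C}
If $k_0$ is finite and $G\in D_\fin(U_\et)$, the pairing $H^q(U,G)\times H_c^{d+2e+1-q}(U,G^\vee)\to\QQ/\ZZ$ is nondegenerate for every $q$.
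\end{maincorollary}

Several ingredients are borrowed. The one-step functor is essentially that of \cite{Suz24}, and \cite[Sec.~4.4]{Gal} shows that it agrees with the composite functor on finite coefficients. The symbol computation goes back to Kato \cite{Kat79,Kat82}. Suzuki \cite{Suz24} already computes such pairings by symbols before \'etale sheafification, by means of a Zariski version of his site; here it is enough to evaluate extension classes at points. The reduction to a Sylow subgroup is used as in \cite{BS,Gal}. The change of variables in Lemma~\ref{tits} is due to Tits \cite[App.~B]{CGP}, and the ring scheme of Lemma~\ref{cohen} to Schoeller \cite{Sch}. Part~\ref{loops} is close to the compactness and closed image theorems of \cite{Oes,DK,GGM}, and takes the place of the structure theorem in \textbf{(c.)}. What we add is the reduction to Kummer theory in section~\ref{repr}, together with the elementary proof of Proposition~\ref{loopW}.

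\subsection*{Structure of the paper}

Part~\ref{good} contains formal properties of good groups. Part~\ref{loops} shows that homomorphisms of affine groups over $k_0(\!(t)\!)$ have good kernels and cokernels. Part~\ref{duality} proves the duality, then the goodness of the cohomology, and finally the main results.

Besides standard facts on algebraic groups, \'etale cohomology, Milnor $K$-theory and condensed groups, we quote two things. One is the formalism of the sites in which Theorem~\ref{A} is stated (Theorem~\ref{sites}). The other is the description by Bloch and Kato of the mod $p$ cohomology of a complete discrete valuation field as an abstract filtered group (Theorem~\ref{BK}). No result of \cite{Gal} is used.

\subsection*{Notations and conventions}

We write $k=k_0$ and $\wp(x)=x^p-x$. Group schemes are commutative, and $\Res$ denotes Weil restriction. The letter $F$ denotes a variable perfect field extension of $k$, and functors of $F$ are extended to finite products of fields.

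Let $\cS=\Spec k^{\mathrm{perar}}_\et$ be the site of finite products of such fields, with the \'etale topology. Let $\cS'=\Spec k^{\mathrm{indrat}}_\proet$ be the site of their filtered colimits, with the pro\'etale topology. Let $*_\proet$ be the site of profinite sets. A functor between sites which preserves coverings and their base changes has a derived pushforward, with a Leray isomorphism and a cup-product \cite[Sec.~2]{Suz21}. On each of these sites we put $\DD=R\HOM(-,\QQ/\ZZ)$. We only apply $\DD$ to bounded complexes whose cohomology has finite exponent, so for $p$-primary ones $\QQ/\ZZ$ can be replaced by $\QQ_p/\ZZ_p$.

\subsection*{Reminders on ind-pro-algebraic groups}

A \emph{quasi-algebraic} group will mean the perfection of a unipotent algebraic $k$-group. Pro-objects of this abelian category are called \emph{pro-algebraic}. They are reduced affine group schemes, so inclusions between their subgroups can be tested on points with values in algebraically closed fields. Let $\IP$ be the category of ind-objects of pro-algebraic groups. The identity component $G^0$ and the right exact functor $\pi_0$ extend to it.

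A group has \emph{type 1} if it is the limit of a sequence of connected quasi-algebraic groups along surjections with connected kernels. It has \emph{type 2} if it is the colimit of a sequence of connected quasi-algebraic groups along injections. The category $\W$ of \emph{good} groups consists of the $G\in\IP$ having subgroups $G_1\subseteq G_2$ with $G_1$ of type 1, $G_2/G_1$ of type 2 and $G/G_2$ finite \'etale. Similarly $\W_p$ consists of the extensions of a countable colimit of finite $p$-groups by a countable limit of finite $p$-groups. These are locally compact Hausdorff groups, and we view them as sheaves on $*_\proet$.

\begin{theorem}[Serre, Breen, Suzuki]\label{sites}\leavevmode
\begin{enumerate}
\item The Yoneda functor $D^b(\IP)\to D(\cS')$ is fully faithful.
\item There is a triangulated functor $\alpha:D(\cS)\to D(\cS')$ which is the identity on $\W$, on finite \'etale groups and on $\QQ/\ZZ$. It is fully faithful on the triangulated category generated by $\W$.
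\item Let $C$ belong to $D^b_\W(\cS)$ or $D_\fin(\cS)$. Then $H^q(\alpha C)=H^q(C)$ as groups, and the natural map $R\Gamma(F,C)\to R\Gamma(F,\alpha C)$ is an isomorphism. There are natural products $\alpha C\otimes^L\alpha C'\to\alpha(C\otimes^LC')$, compatible with the products on $R\Gamma(F,-)$, and they induce $\alpha\DD C\cong\DD\alpha C$.
\item If $G\in\W$ is connected, then on either site $\DD G=G^*[-1]$ with $G^*\in\W$ connected. The functor $G\mapsto G^*$ exchanges limits of type 1 and colimits of type 2. We have $\GG_a^*=\GG_a$, where $a$ corresponds to the pullback of the Artin--Schreier extension under multiplication by $a$.
\end{enumerate}
\end{theorem}

See \cite[Prop.~2.3.4 and Sec.~2.4]{Suz20}, \cite[Sec.~2 and 7]{Suz21} and \cite[Sec.~3.1]{Suz24}. By \textbf{(1.--2.)}, morphisms and short exact sequences of good groups are the same in $\IP$ and in $\Sh(\cS)$, and so are the groups $\Ext^1$. By \textbf{(4.)}, the functor $G\mapsto G^*$ is exact, and for $C\in D^b_\W$ there are exact sequences
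\begin{equation}\label{dualseq}
0\to (H^{1-q}(C)^0)^*\to H^q(\DD C)\to\HOM(\pi_0H^{-q}(C),\QQ/\ZZ)\to0 .
\end{equation}
In particular $\DD$ preserves $D^b_\W$.

\section{Good groups}\label{good}

\subsection{Permanence properties}

\begin{definition}
A group $G\in\IP$ is \emph{separated} if it is a filtered union of pro-algebraic subgroups. A \emph{chain} in $G$ is an increasing family $(G_n)_{n\in\ZZ}$ of pro-algebraic subgroups with $\varinjlim G_n=G$ and $\varprojlim G_n=0$, such that $G_{n+1}/G_n$ is quasi-algebraic for all $n$ and connected for $n\ll0$. A morphism of good groups is \emph{admissible} if its kernel and cokernel in $\IP$ are good.
\end{definition}

Points \textbf{(2.)} and \textbf{(3.)} below appear, in slightly different forms, in \cite[Sec.~2]{SuzCFT} and \cite[Sec.~2.1]{Gal}.

\begin{lemma}\label{perm}\leavevmode
\begin{enumerate}
\item A group $G\in\IP$ is good if and only if it has a chain and $\pi_0(G)$ is finite.
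\item The image of a good group in a separated group is good.
\item An extension of good groups, in $\IP$ or in $\Sh(\cS)$, is good.
\item The kernel and cokernel of an admissible morphism are also its kernel and cokernel in $\Sh(\cS)$. A morphism of good groups with finite source or finite target is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{perm}]
We first show that in an exact sequence $0\to G'\to G\to G''\to0$, chains in $G'$ and $G''$ yield one in $G$. Recall that $\Hom(P,-)$ and $\Ext^1(P,-)$ commute with filtered colimits for $P$ pro-algebraic, and that $\Ext^1(-,A)$ takes cofiltered limits of pro-algebraic groups to colimits for $A$ quasi-algebraic \cite[Sec.~2.2]{Suz20}.

By the first fact, for $n\geq0$ there is a subgroup $G_n\subseteq G$ which is an extension of $G_n''$ by some $G'_{r(n)}$. Enlarging it, we may assume that $r(n)\geq n$ and that the $G_n$ increase. For $n<0$ we construct, by descending induction, an extension $G_n\subseteq G_{n+1}$ of some $G''_{a(n)}$ by $G'_n$, starting from $a(0)=0$. The group $G_{n+1}/G_n'$ is an extension of $G''_{a(n+1)}$ by a quasi-algebraic group. By the second fact it splits over $G''_{a(n)}$ for some $a(n)<a(n+1)$, and we let $G_n$ be the preimage of a splitting. The $G_n$ form a chain.

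\textbf{1.} Finite groups and groups of type 1 or 2 have chains, hence so do good groups. Conversely, given a chain, $G_m$ has type 1 for $m\ll0$. The union of the groups $(G_n/G_m)^0$ has type 2, and the quotient of $G/G_m$ by it is $\pi_0(G)$.

\textbf{2.} The image of a pro-algebraic group in a separated group is pro-algebraic, and limits of pro-algebraic groups are exact. So the image of a chain is a chain, and we apply \textbf{(1.)}.

\textbf{3.} In $\IP$ this follows from \textbf{(1.)} and the construction above. Theorem~\ref{sites} transfers it to $\Sh(\cS)$.

\textbf{4.} By \textbf{(2.)} an admissible morphism breaks into two short exact sequences of good groups, which gives the first claim. The kernel of a map from $G$ to a finite group contains $G^0$. A map from a finite group to $G$ lands in some $G_n$, so its cokernel is separated and \textbf{(2.)} applies.
\end{proof}

For $A\in\W$ connected, a section $\xi\in A^*(F)$ is an extension of $A$ by $\QQ/\ZZ$ over $F$. Its connecting map gives a \emph{value} $\xi(a)\in H^1(F',\QQ/\ZZ)$ at each point $a\in A(F')$, for $F'/F$ perfect. We view $F'/\wp F'$ as the $p$-torsion of $H^1(F',\QQ/\ZZ)$. A \emph{Tate vector group} is a group $\prod_I\GG_a\oplus\bigoplus_J\GG_a$ with $I$ and $J$ countable.

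\begin{lemma}\label{values}
Let $A$ be a Tate vector group. Then $A^*(F)$ is the space of continuous linear forms on $A(F)$, and the value of a form at a point is its usual value modulo $\wp F'$. A section of $A^*$ is determined by its values.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{values}]
The description of $A^*$ is Theorem~\ref{sites}.4. A nonzero form sends some point $a$ to $1$. If $F'$ is the perfection of the rational function field $F(z)$, it sends $za$ to $z\notin\wp F'$.
\end{proof}

\subsection{Passage to a finite field}

Suppose in this section that $k$ is finite. Let $R\Psi_{k/*}:D(\cS')\to D(*_\proet)$ be the derived pushforward for the functor sending a profinite set $Z$ to the algebra of locally constant functions $Z\to k$. The following is known \cite{SuzCFT,Gal}, and we include the short proof.

\begin{proposition}\label{finite}\leavevmode
\begin{enumerate}
\item The functor $R\Psi_{k/*}$ maps $D_\ell$ into $D_\ell$ and $D^b_\W$ into $D^b_{\W_p}$. On finite \'etale groups, on good groups and on $\QQ/\ZZ$ it is concentrated in degrees $0$ and $1$.
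\item If $H$ is finite or belongs to $\W_p$, then $\DD H$ is its Pontryagin dual, placed in degree $0$.
\item Evaluation at the Frobenius gives a trace $R\Psi_{k/*}(\QQ/\ZZ)\to\QQ/\ZZ[-1]$. For $C$ in $D_\fin$ or $D^b_\W$, the resulting map $R\Psi_{k/*}(\DD C)\to\DD(R\Psi_{k/*}C)[-1]$ is an isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{finite}]
\textbf{1.} If $G$ is finite \'etale or quasi-algebraic, its cohomology commutes with filtered colimits of algebras, so $R^q\Psi_{k/*}(G)$ is the finite group $H^q(k,G)$. This vanishes for $q\geq2$, and for $q=1$ if $G$ is connected. The functor commutes with derived limits and with filtered colimits of sheaves, and on both sites a surjective tower has no higher limits. Hence it sends a group $\varprojlim G_n$ of type 1 to the profinite group $\varprojlim G_n(k)$, and a group $\varinjlim G_n$ of type 2 to the discrete group $\varinjlim G_n(k)$.

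For $C\in D^b_\W$, the sheaf $R^q\Psi_{k/*}(C)$ therefore has a filtration whose quotients are, starting from the bottom, finite, profinite, discrete and finite. A torsor under a finite group over a profinite set is trivial, so the first two steps form a profinite subgroup with countable discrete quotient. The sheaf is the disjoint union of the cosets of this subgroup, and so belongs to $\W_p$.

\textbf{2.} By \cite[Prop.~4.2]{Cond}, $H^0(\DD H)$ is the Pontryagin dual. For the vanishing in other degrees it suffices to treat profinite groups, for which it follows from \cite[Th.~4.3]{Cond}, and increasing unions of finite groups, for which $\DD H$ is the derived limit of a surjective tower.

\textbf{3.} For a finite \'etale group this is duality for $\widehat\ZZ$. For $\GG_a$ it is the nondegeneracy of the trace form of $k/\FF_p$. All quasi-algebraic groups follow by d\'evissage. By Theorem~\ref{sites}.4 and \textbf{(1.--2.)}, both sides take limits of type 1 to colimits and colimits of type 2 to limits. A last d\'evissage concludes.
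\end{proof}

\section{Loop groups of affine groups}\label{loops}

In this part $k_1=k(\!(t)\!)$ and $E=F(\!(t)\!)$. An \emph{affine group} is a commutative affine group scheme of finite type over $k_1$, written additively. A set of $E$-points of an affine $k_1$-scheme of finite type, where $F$ may vary, is \emph{bounded} if the poles of their coordinates have bounded order. All bounds are thus uniform in $F$. Morphisms preserve boundedness and closed immersions reflect it.

An affine group is \emph{split} if it is a successive extension of copies of $\GG_a$. Quotients of split groups are split, torsors under them over affine schemes are trivial, and a split group killed by $p$ is a vector group \cite[App.~B]{CGP}.

\begin{definition}
For an affine group $N$, let $N^+(F)\subseteq N(E)$ be the group of points $x$ such that $p^nx\to0$ in the $t$-adic topology.
\end{definition}

Thus $N^+(F)=N(E)$ if $N$ is unipotent, and $\GG_m^+(F)=1+tF[\![t]\!]$. Over some finite extension $k_1'/k_1$, the group $N$ is the product of a diagonalizable group and a subgroup of a power of the Witt vectors $W_n$ \cite[IV, \S3 and V, \S1]{DG}. Hence $N$ is a closed subgroup of a group
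\[\Sigma=\Res_{k_1'/k_1}\GG_m^r\times\Res_{k_1'/k_1}W_n^r .\]
The second factor is split, and the first contributes a bounded subgroup to $\Sigma^+$. For $c\in\ZZ$, define $\Sigma_c\subseteq\Sigma^+$ by the conditions $v(y-1)\geq\max(1,-c)$ on the multiplicative coordinates and $v(x_i)\geq-cp^i$ on the Witt coordinates $(x_0,\dots,x_{n-1})$. These subgroups form a chain, and a subset of $\Sigma^+$ is bounded if and only if it lies in one of them.

The equations of $N$ cut out closed subgroups $N_c\subseteq\Sigma_c$, and $N^+=\varinjlim N_c$. A homomorphism $f:N\to N'$ restricts to morphisms of schemes $N_c\to N'_{c'}$. So $N^+$ is a separated object of $\IP$, functorial in $N$, and $\ker(f^+)=(\ker f)^+$.

\subsection{Bounded lifting}

\begin{lemma}\label{tits}
Every homomorphism from a vector group to $\GG_a$ over $k_1$ has the form $Q(x_1,\dots,x_r)$ in suitable additive coordinates $x_1,\dots,x_{r'}$, where $r\leq r'$ and preimages of bounded sets under $Q:E^r\to E$ are bounded.
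\end{lemma}

\begin{proof}[Proof of Lemma~\ref{tits}]
Write the homomorphism as $\sum_{i\le r} Q_i(x_i)$, where $Q_i$ is a nonzero additive polynomial with leading term $c_ix_i^{p^{n_i}}$, in coordinates which minimize $\sum p^{n_i}$. Suppose that $\sum c_ia_i^{p^{n_i}}=0$ for some nonzero $(a_i)\in k_1^r$. Say $a_1\neq0$ and $n_1$ is maximal among the $n_i$ with $a_i\neq0$. Substitute $a_1x_1$ for $x_1$, and $x_i+a_ix_1^{p^{n_1-n_i}}$ for the other $x_i$ with $a_i\ne0$. This lowers the degree of $Q_1$ and leaves the other $Q_i$ unchanged, a contradiction.

So the map $(y_i)\mapsto\sum c_iy_i$ from $\bigoplus k(\!(t^{p^{n_i}})\!)$ to $k_1$ is injective. It is linear over $k(\!(t^{p^n})\!)$ for $n=\max n_i$, and so has a linear retraction. Extending scalars to $F(\!(t^{p^n})\!)$, we find $\varepsilon>0$, independent of $F$, such that
\[\Big|\sum c_ix_i^{p^{n_i}}\Big|\geq\varepsilon R\qquad\text{for }x\in E^r\text{ and }R=\max|x_i|^{p^{n_i}}.\]
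The other monomials of $Q$ are $O(R^{1/p})$ as $R\to\infty$.
\end{proof}

\begin{lemma}\label{lifting}
Let $f:N\to N'$ be a homomorphism of affine groups. There is a split subgroup $S\subseteq\ker f$ such that the preimage in $N^+$ of any bounded set is contained in the sum of $S^+$ and a bounded subset of $N^+$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lifting}]
\textbf{Split case.} Let $N$ be split. We may replace $N'$ by the split group $f(N)$, and we argue by induction on its dimension, taking $S=N$ if $N'=0$. Choose a surjection $N'\to\GG_a$ with kernel $N''$. The composite $N\to\GG_a$ factors through the vector group $N/pN$. By Lemma~\ref{tits} it equals $Q\circ g$, where $g:N\to\GG_a^r$ is surjective with split kernel $N_1$. Choose a section $\sigma$ of $g$ as a morphism of schemes. If $f(x)$ is bounded, then so are $g(x)$ and $\sigma g(x)$. Hence $x-\sigma g(x)\in N_1(E)$ has bounded image in $N''(E)$, and we apply the induction hypothesis to $N_1\to N''$.

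\textbf{General case.} The lemma follows for $N=\Sigma$, because $\Sigma^+$ is the product of a bounded group and the points of a split group. For any $N\subseteq\Sigma$, apply this to the pushout $\Sigma\to(\Sigma\times N')/N$ of $f$, which has the same kernel as $f$. If $x\in N^+$ is the sum of a point of $S^+$ and a bounded point, the latter lies in $N^+$.
\end{proof}

\subsection{Kernels and cokernels}

\begin{proposition}\label{loopW}
Let $f:N\to N'$ be a homomorphism of affine groups.
\begin{enumerate}
\item The group $N^+$ is good.
\item The morphism $f^+$ is admissible.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{loopW}]
\textbf{1.} The extension $E/k_1$ is separable, since $t$ is a $p$-basis of both fields. So $N$ has the same $E$-points as its largest smooth closed subgroup \cite[Lem.~C.4.1]{CGP}, and we may assume it smooth, of dimension $r$. Choose \'etale coordinates at the origin and divide them by a high power of $t$. By Hensel's lemma they identify a neighbourhood of $0$ in $N(E)$ with $(tF[\![t]\!])^r$. The inverse map is given by convergent power series over $k_1$, and the addition by a formal group law over $k[\![t]\!]$. These series and the size of the neighbourhood do not depend on $F$.

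The balls $B_c=(t^cF[\![t]\!])^r$ are therefore subgroups, with $B_c/B_{c+1}=\GG_a^r$. For large $c$, the ball $B_c$ is contained in $N_0$ and contains some $N_{c'}$. Hence
\[\cdots\subseteq B_{c+1}\subseteq B_c\subseteq N_0\subseteq N_1\subseteq\cdots\]
is a chain, and each $\pi_0(N_n)$ is finite. Lemma~\ref{lifting} for the map $N\to0$ gives $N^+=S^++N_n$ for some $n$ and some split $S$. As a scheme $S$ is an affine space, so each $S_m$ lies in a connected subscheme of some $S_{m'}$. Thus $\pi_0(S^+)=0$ and $\pi_0(N^+)$ is finite. We conclude by Lemma~\ref{perm}.1.

\textbf{2.} The kernel is good by \textbf{(1.)}. By Lemma~\ref{lifting}, for each $n$ there is $m$ such that $f(N^+)\cap N'_n=f(N_m)\cap N'_n$. So the image of $N'_n$ in the cokernel is pro-algebraic. The cokernel is then a separated quotient of a good group, and is good by Lemma~\ref{perm}.2.
\end{proof}

\section{Duality for higher local fields}\label{duality}

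\subsection{The functor in mixed characteristic}

\begin{situation}\label{mixed}
Let $s\in\{1,2\}$, and let $M$ be a complete discrete valuation field of characteristic $0$, with residue field $k$ if $s=1$ and $k_1=k(\!(t)\!)$ if $s=2$. Put $E=F$ or $E=F\widehat\otimes_kk_1=F(\!(t)\!)$ accordingly. A $p$-basis of the residue field remains one of $E$. Hence $E$ lifts, uniquely and functorially, to a complete flat $\cO_M$-algebra \cite[Lem.~1]{Kat82}. Its fraction field $M_F$ is a complete discrete valuation field with residue field $E$. Define
\[R\Psi=R\Psi_M:D(M_\et)\to D(\cS)\]
as the pullback to the big \'etale site of $M$, followed by the derived pushforward for $F\mapsto M_F$.
\end{situation}

For $G$ bounded below we have $R\Gamma(F,R\Psi G)=R\Gamma(M_F,G)$, and $R^q\Psi G$ is the sheafification of $F\mapsto H^q(M_F,G)$. We fix a uniformizer $\pi$ of $M$, which remains one in $M_F$, and a lift $T\in\cO_M$ of $t$ if $s=2$. A tilde denotes a lift from the residue field.

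\begin{lemma}\label{sylow}\leavevmode
\begin{enumerate}
\item Let $L/M$ be finite, with last residue field $l$. Then $L\otimes_MM_F=L_{l\otimes_kF}$, and $R\Psi_M\circ\Res_{L/M}=\Res_{l/k}\circ R\Psi_L$ on bounded complexes.
\item Let $\ell$ be a prime and $G$ a finite $\ell$-primary Galois module over $M$. There is a finite extension $L/M$ containing $\mu_\ell$ such that $G|_L$ is a successive extension of copies of $\ZZ/\ell$ and $G$ is a direct summand of $\Res_{L/M}(G|_L)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{sylow}]
\textbf{1.} The algebra $\cO_L\otimes_{\cO_M}\cO_{M_F}$ is complete and flat over $\cO_L$. Its reduction is $l\otimes_kF$ if $s=1$, and $(l\otimes_kF)(\!(u)\!)$ if $L$ has residue field $l(\!(u)\!)$. Use uniqueness of lifts and Shapiro's lemma.

\textbf{2.} Take a finite Galois extension splitting $G$ and $\mu_\ell$, and let $L$ be the field fixed by an $\ell$-Sylow subgroup. The only simple $\ell$-primary module of an $\ell$-group is $\ZZ/\ell$, and the composite $G\to\Res_{L/M}(G|_L)\to G$ is multiplication by $[L:M]$, which is prime to $\ell$.
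\end{proof}

Since $l/k$ is separable, $\Res_{l/k}$ is \'etale locally a finite direct sum. It is exact, and preserves finite \'etale, quasi-algebraic and good groups.

We now recall the theorem of Bloch and Kato (\cite{Kat82}, \cite[Sec.~4 and 5]{BK}) for the field $M_F$. Suppose that $M$ contains a primitive $p$-th root of unity $\zeta$, which we use to trivialize Tate twists modulo $p$. Put $\lambda=\zeta-1$ and $b=v(\lambda^p)$, a multiple of $p$. Put $\varpi_i=\pi^i$ for $0<i<b$ and $\varpi_b=\lambda^p$.

\begin{theorem}[Bloch, Kato]\label{BK}
The Galois symbol identifies the Milnor $K$-group $K_q(M_F)/p$ with $H^q(M_F,\ZZ/p)$. For $i\geq1$, let $\Fil^i$ be the subgroup generated by the symbols with first entry congruent to $1$ modulo $\pi^i$. Then $\Fil^{b+1}=0$, and the quotient by $\Fil^1$ is $K_q(E)/p\oplus K_{q-1}(E)/p$, through the symbols $\{\tilde y_1,\dots,\tilde y_q\}$ and $\{\tilde y_1,\dots,\tilde y_{q-1},\pi\}$. For $0<i\leq b$,
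\[\Fil^i/\Fil^{i+1}\cong\begin{cases}
\Omega_E^{q-1}&\text{if }p\nmid i,\\
\Omega_E^{q-1}/\ker\dd\ \oplus\ \Omega_E^{q-2}/\ker\dd&\text{if }p\mid i\text{ and }i<b,\\
\Omega_E^{q-1}/J\ \oplus\ \Omega_E^{q-2}/J&\text{if }i=b.
\end{cases}\]
Here $J$ is generated by the exact forms and the forms $\wp(x)\dlog y_1\wedge\cdots$. The form $x\dlog y_1\wedge\cdots$ corresponds to $\{1+\varpi_i\tilde x,\tilde y_1,\dots\}$ in the first summand, and to $\{1+\varpi_i\tilde x,\tilde y_1,\dots,\pi\}$ in the second.
\end{theorem}

\begin{proposition}\label{structure}
Let $\ell$ be a prime, suppose that $\mu_\ell\subseteq M$, and put $\cH^q=R^q\Psi(\ZZ/\ell)$.
\begin{enumerate}
\item The sheaf $\cH^q$ vanishes for $q>s$. It is finite constant if $\ell\neq p$, good if $\ell=p$, and quasi-algebraic if $\ell=p$ and $s=1$.
\item The graded group $\pi_0(\cH^\bullet)$ is constant, with $\FF_\ell$-basis $1,\{\pi\}$ if $s=1$ and $1,\{T\},\{\pi\},\{T,\pi\}$ if $s=2$.
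\item Let $\ell=p$ and $1\leq q\leq s$. Then $(\cH^q)^0$ has a filtration $\Fil^0\supseteq\dots\supseteq\Fil^{b+1}=0$ whose quotients are Tate vector groups $A_i$. For $s=2$ they are given by the table below. For $s=1$ only the second row occurs, and the other $A_i$ vanish.
\[\begin{array}{c|c|c|c}
i&A_i(F)&\text{symbol for }q=1&\text{symbol for }q=2\\ \hline
0&(1+tF[\![t]\!])/p&\{\tilde x\}&\{\tilde x,\pi\}\\
0<i<b,\ p\nmid i&E&\{1+\pi^i\tilde x\}&\{1+\pi^i\tilde x,T\}\\
0<i<b,\ p\mid i&E/E^p&\{1+\pi^i\tilde x\}&\{1+\pi^i\tilde x,\pi\}\\
b&\bigoplus_{n>0,\ p\nmid n}Ft^{-n}&\{1+\lambda^p\tilde x\}&\{1+\lambda^p\tilde x,\pi\}
\end{array}\]
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{structure}]
Let $\ell\ne p$. The union of the $M_{F'}$, for $F'/F$ finite, is Henselian for a valuation with value group $\ZZ^s$ and algebraically closed residue field. Its absolute Galois group is an extension of $\ZZ_\ell(1)^s$, given by the roots of $\pi$ and $T$, by a group of order prime to $\ell$. So the stalks of $\cH^\bullet$ are exterior algebras with the stated basis.

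Let $\ell=p$. For $q\geq s$ we have $\Omega^q_E=0$, hence $K_q(E)/p=0$ \cite[Th.~2.1]{BK}. If $s=2$, then $\wp E$ contains $tF[\![t]\!]$ and all $a^pt^{pn}-at^n$, so $E/\wp E=A_b(F)\oplus F/\wp F$. The forms $at^n\dlog t$ with $p\nmid n$ are exact and $\res(J)\subseteq\wp F$, so the residue identifies $\Omega^1_E/J$ with $F/\wp F$. The sheafification of $F/\wp F$ is zero. Sheafifying Theorem~\ref{BK} now gives the stated graded pieces.

For $x\in1+tF[\![t]\!]$, write $\dlog x=\sum a_nt^n\dlog t$. By the Artin--Hasse decomposition, the coefficients $a_n$ with $p\nmid n$ identify $A_0$ with a product of copies of $\GG_a$. So all the $A_i$ are Tate vector groups, and Lemma~\ref{perm}.3 concludes.
\end{proof}

By Lemma~\ref{sylow}, it follows that $R^q\Psi G=0$ for $q>s$, for any $M$ and any torsion Galois module $G$. For $s=1$ the valuation gives a map $K_s(M_F)\to\ZZ$. For $s=2$ so does the tame symbol followed by the valuation of $E$, normalized by $\{T,\pi\}\mapsto1$. Since $H^s(M_F,\ZZ/m(s))=K_s(M_F)/m$ by Kummer theory and the Merkurjev--Suslin theorem \cite{GS}, we obtain a canonical trace
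\[\tr:R\Psi(\QQ/\ZZ(s))\to R^s\Psi(\QQ/\ZZ(s))[-s]\to\QQ/\ZZ[-s].\]

\subsection{Duality}

In this section and the next, $G^\vee$ means $R\HOM(G,\QQ/\ZZ(s))$.

\begin{theorem}\label{dual}
In Situation~\ref{mixed}, for $G\in D_\fin(M_\et)$ the pairing $R\Psi(G^\vee)\otimes^LR\Psi(G)\to\QQ/\ZZ[-s]$ is perfect.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{dual}]
\textbf{Reduction to $\ZZ/\ell$.} As $G^{\vee\vee}=G$, it suffices to show that $\varphi:R\Psi(G^\vee)\to\DD(R\Psi G)[-s]$ is an isomorphism for all $G$. This property is stable under shifts, cones and direct summands. It also passes from a module $H$ over a finite extension $L$ to $\Res_{L/M}H$. Indeed, corestriction corresponds to the norm in Milnor $K$-theory, and norms commute with tame symbols \cite[Ch.~7]{GS}. So the pairing for $\Res_{L/M}H$ is the Weil restriction of the pairing for $H$, followed by the sum map $\Res_{l/k}\QQ/\ZZ\to\QQ/\ZZ$. \'Etale locally, this is an orthogonal sum of conjugates of the pairing for $H$. By Lemma~\ref{sylow} we may therefore assume that $\mu_\ell\subseteq M$ and $G=\ZZ/\ell\cong G^\vee$.

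\textbf{Component groups.} The basis of Proposition~\ref{structure}.2 is self-dual up to order and signs, since $\tr\{T,T\}=\tr\{\pi,\pi\}=0$ for $s=2$. This settles the case $\ell\neq p$. For $\ell=p$, by \eqref{dualseq}, it remains to show that the maps
\[\varphi:(\cH^q)^0\to((\cH^{q'})^0)^*,\qquad q+q'=s+1,\quad 1\leq q\leq s,\]
are isomorphisms.

\textbf{Values of $\varphi$.} Put $C=R\Psi(\ZZ/p)$. A class $x\in H^q(M_F,\ZZ/p)$ defines, by cup-product and trace, a morphism $C\to\QQ/\ZZ[1-q']$ over $F$. Suppose that the image of $x$ in $\cH^q(F)$ lies in the identity component. Then this morphism is zero on $\cH^{q'-1}$, so it factors through $\tau_{\geq q'}C$, and its restriction to $\cH^{q'}[-q']$ is the extension class $\varphi(x)$. Applying $H^{q'}(F',-)$, we get
\begin{equation}\label{eval}
\varphi(x)(y)=\pm\tr(x\cup y)\in F'/\wp F'\qquad\text{for }y\in H^{q'}(M_{F'},\ZZ/p).
\end{equation}

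\textbf{Traces of symbols.} The equation $(1+\lambda Y)^p=1+\lambda^p\tilde z$ reduces to $Y^p-Y=z$. So for $z\in F$ the class $\{1+\lambda^p\tilde z\}$ comes from the Artin--Schreier class of $z$ in $H^1(F,\ZZ/p)$. The trace is linear over $H^\bullet(F,\ZZ/p)$. Hence $\{1+\lambda^p\tilde z,\pi\}$ if $s=1$, and $\{1+\lambda^p\tilde z,T,\pi\}$ if $s=2$, have trace $\pm z$. For $s=2$, Theorem~\ref{BK} and the equality $\Omega^1_E/J=F/\wp F$ extend this to
\begin{equation}\label{residue}
\tr\{1+\lambda^p\tilde z,\tilde w,\pi\}=\pm\res(z\dlog w)\qquad\text{for }z\in E,\ w\in E^\times .
\end{equation}
Moreover $\{1+\lambda^p\tilde z,\tilde w,T\}=0$, because $\Omega^2_E=0$.

Let $u\neq0$ and $w$ lie in the maximal ideal. The elements $(1+u)/(1-uw)$ and $-u(1+w)/(1-uw)$ add up to $1$. Expanding the Steinberg relation between them gives
\[\{1+u,1+w\}=\Big\{1-uw,\ u\,\frac{1+w}{1+u}\Big\}.\]
So the product of two symbols from the table, of levels $i$ and $i'$, vanishes if $i+i'>b$. If $i+i'=b$, $0<i<b$ and $x\ne0$, then
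\[\{1+\pi^i\tilde x,1+\pi^{i'}\tilde y\}=\{1-\pi^b\tilde x\tilde y,\ \pi^i\tilde x\}.\]
Let $c$ be the residue class of $\pi^b/\lambda^p$, a nonzero $p$-th power. Take $x\in A_i$ in degree $1$ and $y\in A_{b-i}$ in degree $s$. For $s=1$ the trace of their product is $\pm icxy$. For $s=2$, by \eqref{residue}, it is given up to sign by
\[\begin{array}{c|c|c|c}
i=0&p\nmid i&p\mid i,\ 0<i<b&i=b\\ \hline
\res(y\dlog x)&i\res(cxy\dlog t)&\res(cy\,\dd x)&\res(x\dlog y).
\end{array}\]
Each formula is a perfect pairing of Tate vector groups. Indeed, after the automorphism $y\mapsto cy$ in the two middle cases, it pairs the coefficient of $t^n$ with that of $t^{-n}$, up to a unit of $\FF_p$. (On $A_0$ we use the coefficients of $\dlog$.) By graded commutativity the same holds with the two degrees exchanged.

\textbf{Conclusion.} A section $x$ of $\Fil^i\cH^q$ is a sum of symbols from the table, of levels at least $i$. If $\varphi(x)$ vanishes on $\Fil^{i'+1}\cH^{q'}$, its restriction to $\Fil^{i'}\cH^{q'}$ is a section of $A_{i'}^*$, whose values are given by \eqref{eval}. For $i'>b-i$ these values are zero. By Lemma~\ref{values} and descending induction on $i'$, the class $\varphi(x)$ vanishes on $\Fil^{b-i+1}\cH^{q'}$. By the same lemma, the induced map $A_i\to A_{b-i}^*$ is the isomorphism given by the pairing just computed. Thus $\varphi$ respects two finite filtrations and is an isomorphism on their graded pieces.
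\end{proof}

\subsection{Structure of the cohomology sheaves}\label{repr}

Suppose for now that $s=2$. Let $\Lambda_F$ be the $p$-adic completion of $W(F)(\!(T)\!)$, a Cohen ring of $E$.

\begin{lemma}\label{cohen}
For $n\geq0$ there is a ring scheme $\mathbf\Lambda$ over $k_1$, isomorphic as a scheme to an affine space, such that $\mathbf\Lambda(E)=\Lambda_F/p^{n+1}$ functorially in $F$. The reduction map $\mathbf\Lambda(E)\to E$ is continuous and open.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{cohen}]
For $x\in E$ and $0\leq h\leq n$, the element $\langle x\rangle_h=p^h\tilde x^{p^{n-h}}$ of $\Lambda_F/p^{n+1}$ does not depend on the lift. Put $\langle x\rangle_h=0$ for $h>n$. Since $t$ is a $p$-basis of $E$, every element is uniquely a sum $\sum_{h\le n}\sum_{0\leq i<p^{n-h}}\langle x_{ih}\rangle_hT^i$. Sums and products are brought back to this form, by increasing induction on $h$, using the rules
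\[\langle x\rangle_hT^{p^{n-h}}=\langle tx\rangle_h,\qquad
\langle x\rangle_h\langle y\rangle_{h'}=\langle x^{p^{h'}}y^{p^h}\rangle_{h+h'},\qquad
\langle x\rangle_h+\langle y\rangle_h=\sum_{r\geq0}\langle S_r(x,y)\rangle_{h+r},\]
where the polynomials $S_r$ are the components of the Witt vector $[x]+[y]$. So the ring operations are polynomials over $\FF_p[t]$ in the coordinates $x_{ih}$. The ring axioms hold identically because $k_1$ is infinite. The reduction map is $\sum x_{i0}^{p^n}t^i$, a projection followed by a homeomorphism.
\end{proof}

\begin{proposition}\label{kummer}
Let $m$ be a power of $p$, let $L/M$ be a finite Galois extension containing $\mu_m$, and put $P=\Res_{L/M}\mu_m$.
\begin{enumerate}
\item The sheaf $R^0\Psi P$ is finite \'etale, and $R^1\Psi P$ and $R^2\Psi P$ are good.
\item For any morphism $f:P^a\to P^{a'}$, the morphism $R^1\Psi(f)$ is admissible.
\end{enumerate}
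\end{proposition}

\begin{proof}[Proof of Proposition~\ref{kummer}]
\textbf{1.} The map $\mu_m\to\mu_p$ is surjective on $R^0\Psi_L$ because $\mu_m\subseteq L$, on $R^1\Psi_L$ by Kummer theory, and on $R^2\Psi_L$ because $R^3\Psi_L=0$. So $R^q\Psi_L(\mu_m)$ is a successive extension of copies of $R^q\Psi_L(\mu_p)$. Apply Proposition~\ref{structure} and Lemmas~\ref{perm}.3 and~\ref{sylow}.1.

\textbf{2.} Let $\Gamma$ be the Galois group of $L/M$. The endomorphisms of $P\cong\ZZ[\Gamma]\otimes\mu_m$ are spanned by the automorphisms of $L$, so $f$ is induced by a matrix over $\ZZ[\Gamma]$, again written $f$.

By Cohen's structure theorem $\cO_M$, and hence $\cO_L$, is a finite free $\Lambda_k$-algebra. By uniqueness of lifts, the ring of integers of $L\otimes_MM_F$ is $\cO_L\otimes_{\Lambda_k}\Lambda_F$. Apply Lemma~\ref{cohen} with $p^{n+1}=p^2m$, and let $N$ be the group of units of the ring scheme $\cO_L\otimes_{\Lambda_k}\mathbf\Lambda$. It is an affine group with an action of $\Gamma$, and $N(E)$ is the group of units modulo $p^{n+1}$.

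Let $V(F)$ be the group of units of $\cO_L\otimes_{\Lambda_k}\Lambda_F$ whose reduction in $(l\otimes_kF)(\!(u)\!)$ belongs to $1+u(l\otimes_kF)[\![u]\!]$. The reduction map on $\cO_L\otimes\mathbf\Lambda(E)$ is continuous and open, and its kernel on units is killed by a power of $p$. So $N^+(F)$ is the image of $V(F)$ in $N(E)$. Units congruent to $1$ modulo $p^2m$ are $m$-th powers in $V(F)$, hence $V/m=N^+/m$. On each factor of $L\otimes_MM_F$, the quotient of the multiplicative group by $V$ is an extension of $\ZZ^2$ by a uniquely $p$-divisible group. Kummer theory thus gives a $\Gamma$-equivariant exact sequence of sheaves
\[0\to N^+/m\to R^1\Psi P\to\Phi\to0\]
with $\Phi$ finite \'etale. Here $N^+/m$ is good, and is the same in $\Sh(\cS)$ and in $\IP$, by Proposition~\ref{loopW}.

Consider the homomorphism of affine groups $g:N^a\times N^{a'}\to N^{a'}$ given by $g(x,y)=f(x)+my$. The map $f:(N^+/m)^a\to(N^+/m)^{a'}$ has cokernel $\coker(g^+)$, and its kernel is the image of $\ker(g^+)$ in $(N^+/m)^a$. Both are good, by Proposition~\ref{loopW} and Lemma~\ref{perm}.2. The snake lemma and Lemma~\ref{perm}.3--4 conclude.
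\end{proof}

\begin{theorem}\label{goodcoh}
In Situation~\ref{mixed}, the functor $R\Psi$ maps $D_p$ into $D^b_\W$, and $D_\ell$ into $D_\ell$ for $\ell\neq p$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{goodcoh}]
Finite \'etale groups and quasi-algebraic groups are both stable under kernels, cokernels and extensions in $\Sh(\cS)$. If $\ell\neq p$ or $s=1$, the theorem therefore follows from Lemma~\ref{sylow} and Proposition~\ref{structure}.

Let $s=2$, and let $G$ be a finite Galois module killed by a power $m$ of $p$. Choose $L$ as in Proposition~\ref{kummer} which splits $G$. Dualizing a free presentation of the $(\ZZ/m)[\Gamma]$-module $\Hom(G,\mu_m)$ gives an exact sequence
\[0\to G\to P^a\xrightarrow{f}P^{a'} .\]

\textbf{Degrees $0$ and $1$.} The sheaf $R^0\Psi G=\ker R^0\Psi(f)$ is finite \'etale, and this holds for every $G$. Put $G_1=P^a/G$ and $G_2=P^{a'}/G_1$. The long exact sequences give an exact sequence
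\[0\to\coker(R^0\Psi P^a\to R^0\Psi G_1)\to R^1\Psi G\to\ker R^1\Psi(f)\to\coker(R^0\Psi P^{a'}\to R^0\Psi G_2).\]
The outer terms are finite \'etale and $\ker R^1\Psi(f)$ is good. So $R^1\Psi G$ is good by Lemma~\ref{perm}.3--4.

\textbf{Degree $2$.} It suffices to treat $G^\vee$. Put $Z=\tau_{\leq1}R\Psi P$, and let $Y$ be the fibre of $f:Z^a\to Z^{a'}$. By Proposition~\ref{kummer}, $Y$ belongs to $D^b_\W$, hence so does $\DD Y$. Since $R^2\Psi P$ is good, its dual is concentrated in degrees $0$ and $1$. Theorem~\ref{dual} thus gives
\[R^2\Psi(P^\vee)=H^0(\DD R\Psi P)=H^0(\DD Z),\]
compatibly with $f$. Also $H^1(\DD Z)=0$ by \eqref{dualseq}, because $H^0(Z)$ is finite. As $R^2\Psi$ is right exact, we obtain
\[R^2\Psi(G^\vee)=\coker\big(H^0(\DD Z^{a'})\to H^0(\DD Z^a)\big)=H^0(\DD Y),\]
which is good.

\textbf{Complexes.} For $G\in D_p$, the spectral sequence $R^i\Psi(H^qG)\Rightarrow R^{i+q}\Psi G$ has only the columns $i=0,1,2$. Its only differentials start from the finite groups $R^0\Psi(H^qG)$. We conclude by Lemma~\ref{perm}.3--4.
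\end{proof}

\subsection{Varieties over higher local fields}

We return to the notations of the introduction. Let $s\in\{1,2\}$ be the least index such that $k_s$ has characteristic $0$, and let $M$ be the completion of $k_s$, which has the same absolute Galois group. The structure map of $U$ and the surjections between the absolute Galois groups of $k_d,\dots,k_s$ define a morphism of topoi $\rho:U_\et\to M_\et$. Define $\rho_X$ in the same way, and put $R\rho_!=R\rho_{X,*}j_!$.

\begin{lemma}\label{classical}
The functors $R\rho_*$ and $R\rho_!$ preserve $D_\ell$ for every prime $\ell$, and on finite \'etale groups they are concentrated in degrees $[0,d-s+2e]$. There is a canonical trace $R\rho_!(\QQ/\ZZ(d+e))\to\QQ/\ZZ(s)[s-d-2e]$, and for $G\in D_\fin(U_\et)$ it gives a perfect pairing
\[R\rho_*G\otimes^LR\rho_!G^\vee\to\QQ/\ZZ(s)[s-d-2e].\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{classical}]
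It suffices to treat each factor of $\rho$. For $U\to\Spec K$ these are the finiteness theorem and Poincar\'e duality for the smooth variety $U_{\overline K}$ of characteristic $0$ \cite[XIV, XVI, XVIII]{SGA4}. For $i>s$, the step from $k_i$ to $k_{i-1}$ is $R\Gamma(I,-)$, where the inertia group $I$ is $\widehat\ZZ(1)$. If $\sigma$ is a topological generator of $I$, the cohomology of a torsion module is the kernel and cokernel of $\sigma-1$. The trace is given by the canonical isomorphism $H^1(I,\QQ/\ZZ(i))=\QQ/\ZZ(i-1)$. The pairing is perfect because duality of finite groups exchanges invariants and coinvariants.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Put $R\Psi_{U/k_0}=\alpha\circ R\Psi_M\circ R\rho_*$ and $R\Psi_{U/k_0,c}=\alpha\circ R\Psi_M\circ R\rho_!$. By Theorem~\ref{sites}.2--3, it suffices to prove the theorem on $\cS$, with $\alpha$ omitted.

Point \textbf{(1.)} follows from Lemma~\ref{classical}, Theorem~\ref{goodcoh} and the vanishing of $R^q\Psi_M$ for $q>s$. The trace in \textbf{(2.)} is the composite of the traces for $\rho$ and for $M$. By Lemma~\ref{classical}, $R\rho_!G^\vee$ is a shift of $R\HOM(R\rho_*G,\QQ/\ZZ(s))$, so \textbf{(3.)} is Theorem~\ref{dual} for the complex $R\rho_*G$.

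For $l/k$ finite, let $K_l\subseteq K^\tur$ be the extension with last residue field $l$. Then
\begin{equation}\label{sections}
R\Gamma(l,R\Psi_MR\rho_*G)=R\Gamma(M_l,R\rho_*G)=R\Gamma(U_{K_l},G),
\end{equation}
and likewise with compact supports. These Leray isomorphisms respect cup-products. Taking the colimit over $l$ gives \textbf{(4.)}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B} and Corollary~\ref{C}]
Compose the functors and the trace of Theorem~\ref{A} with $R\Psi_{k/*}$ and its trace. Points \textbf{(1.--3.)} follow from Theorem~\ref{A} and Proposition~\ref{finite}. Evaluation at the point is exact on $\Sh(*_\proet)$, and $R\Gamma(*,R\Psi_{k/*}C)=R\Gamma(k,C)$. So \textbf{(4.)} follows from Theorem~\ref{sites}.3 and from \eqref{sections} with $l=k$. The corollary follows, since a Pontryagin duality is nondegenerate.
\end{proof}

\end{document}
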